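# On regularized learning of nonlinear filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the optimal filter and the one-step predictor of an unknown hidden Markov model can be learned from one trajectory of length $n$. The question arises in data assimilation, localization and sequence prediction. We assume that the transition density is bounded from above and from below, and impose no condition on the number of states, on a rank, or on smoothness in the state variable. For discrete observations we show that the minimax error, taken uniformly over test sequences of all lengths, is $n^{-1/2}\exp(\Theta(\log n/\log\log n))$. It is attained by a Tikhonov scheme that runs in time $n^{1+o(1)}$. For $d$-dimensional observations with $\sigma$-smooth densities, the same scheme has error $n^{-\sigma/(2\sigma+d)+o(1)}$, whose exponent is that of independent data. The main tool is a bound on a regularized Christoffel function that follows from the dynamics alone.

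## 1. Introduction

The subject of this paper is filtering in a hidden Markov model about which nothing is available except a training trajectory. Given new observations $y_1,\dots,y_t$, one wants the conditional expectation of a function of the current state, or the conditional law of the next observation.

For finitely many states the problem is well understood. Hsu et al. (2012) obtained parametric rates for a spectral algorithm under rank conditions, and De Castro et al. (2017) estimated the filter with nonparametric emissions. Han et al. (2024) determined the minimax prediction risk for $k$ states without any rank condition. For general state spaces, kernel-based filters have been proposed by Song et al. (2010), Fukumizu et al. (2013), Kanagawa et al. (2016) and Xu et al. (2022), and a consistency theory for translation models is given in Gassiat et al. (2020).

All these guarantees rely on a restriction of the hidden dynamics, such as finitely many states, finite rank, smoothness in the state variable, or a special form of the emissions. Such restrictions are not easy to remove. For instance, a rank-truncated spectral algorithm can fail even when the discarded singular values are arbitrarily small (Kulesza et al., 2014). One can avoid them by conditioning on a short window of recent observations, as in Sharan et al. (2018). However, the number of windows grows exponentially with their length, and even for an exponentially stable filter the resulting bound is $n^{-\gamma}$, with $\gamma$ tending to zero as the mixing gets slower. To our knowledge, the optimal rate for an arbitrary state space has remained unknown.

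Moreover, prediction error is usually averaged over the test sequence, whereas a filter is applied to the one sequence that has been observed. It is therefore desirable to have bounds that hold for each sequence, whatever its length.

We settle the problem under the classical two-sided mixing condition, for test sequences whose individual observations have marginal probability, or density, bounded away from zero. For discrete observations the minimax error is
$$
n^{-1/2}\exp\Big(\Theta\Big(\frac{\log n}{\log\log n}\Big)\Big)
$$
(Theorems 7 and 11). Thus neither the size of the state space nor the mixing constant affects the exponent $1/2$, although the parametric rate itself is out of reach. For continuous observations we obtain the optimal exponent (Theorem 9). The reason is that the probability of a long sequence can be recovered, in a stable way, from the probabilities of its subsequences of length $O(\log n/\log\log n)$. We prove this by estimating a regularized Christoffel function, and then construct the recovery by Tikhonov regularization.

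## 2. Assumptions and auxiliaries

Let $(X_t)$ be a stationary Markov chain on a measurable space $\mathbf X$, with stationary law $p$ and transition kernel $m(x,x')\,dp(x')$. Given the states, the observations $Y_t$ are independent, and $Y_t$ has density $g(\cdot\,|X_t)$. This density refers either to the counting measure on a countable set or to the Lebesgue measure on $\mathbb R^d$. Let $f:\mathbf X\to[0,1]$ be measurable. The training sample is $(Y_t,f(X_t))_{t=1}^n$, while $\mathbf X$, $p$, $m$, $g$ and $f$ are unknown.

For a sequence $u=y_1\dots y_t$, let $P(u)$ be the density of $(Y_1,\dots,Y_t)$ at $u$. We want to estimate the filter and the predictor,
$$
F(u)=\mathbb E\,[f(X_t)\mid Y_1\dots Y_t=u],\qquad \Pi(y|u)=\frac{P(uy)}{P(u)} .
$$
Our estimator of $\Pi$ will not use the labels $f(X_t)$.

**Assumption 1.** *There is a known number $B\ge4$ such that $B^{-1}\le m(x,x')\le B$ and $g(y|x)\le B$ for all $x,x',y$.*

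This is the usual condition in time-uniform analyses of particle filters (Del Moral and Guionnet, 2001; Cappé et al., 2005). The bounds on $m$ hold with $B=\epsilon^{-2}$ whenever the transition density with respect to some probability measure lies in $[\epsilon,\epsilon^{-1}]$. We call an observation $y$ *admissible* if $P(y)\ge2/B$, and test sequences will consist of admissible observations. The symbol $c$ stands for positive numbers that depend only on $B$ and need not be the same at each occurrence.

It is convenient to treat labels and observations alike. A *letter* is a symbol $a$ together with a function $g_a:\mathbf X\to[0,B]$ such that $\int g_a\,dp\ge B^{-1}$. Every admissible $y$ gives two letters $y$ and $y^*$, with
$$
g_y=g(y|\cdot),\qquad g_{y^*}=g(y|\cdot)\,(1+f)/2 .
$$
For a word $v=a_1\dots a_k$ we put $|v|=k$ and $P(v)=\mathbb E\prod_{i}g_{a_i}(X_i)$, with $P(\emptyset)=1$. If $u^*$ denotes $u$ with its last letter starred, then
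$$
F(u)=2P(u^*)/P(u)-1 .
$$

We work in $L_2(p)$. Let $(Mh)(x)=\int m(x,x')h(x')\,dp(x')$, and let $G_a$ be the multiplication by $g_a$. Then $M\mathbf 1=M^*\mathbf 1=\mathbf 1$, $\|M\|\le1$, and
$$
\|M\|_{HS}^2=\iint m^2\,dp\,dp\le B. \tag{1}
$$
As in observable operator models (Jaeger, 2000), we define
$$
S_v=G_{a_k}M^*\cdots G_{a_1}M^*,\qquad \alpha_v=S_v\mathbf 1,\qquad \omega_v=G_{a_1}M\cdots G_{a_k}M\mathbf 1,
$$
with $\alpha_\emptyset=\omega_\emptyset=\mathbf 1$. Then
$$
P(vw)=\langle\alpha_v,M\omega_w\rangle . \tag{2}
$$
The function $\beta_v=\alpha_v/P(v)$ is the Radon–Nikodym derivative of the filtering distribution with respect to $p$. In particular, $F(u)=\langle\beta_u,f\rangle$ and $\Pi(y|u)=\langle\beta_u,Mg_y\rangle$. Note that $\omega_v$ is the function $\alpha$ of the reversed word for the time-reversed chain, and that this chain also satisfies Assumption 1.

The next lemma is a form of the standard forgetting property. We include the proof because we need it in the operator norm.

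**Lemma 2.** *Let $\varrho=1-B^{-2}$, and let $v,w$ be words with $|v|=k\ge1$.*

1. *We have $B^{-1}P(w)P(v)\le P(wv)\le BP(w)P(v)$ and $P(v)\ge B^{-2k}$. Moreover, $M\omega_v\le BP(v)$, $\ 0\le\alpha_v,\omega_v\le B^k$, and $\beta_v\le B^4$.*
2. *For every $\phi:\mathbf X\to[0,1]$ we have $|\langle\beta_{wv}-\beta_v,\phi\rangle|\le\varrho^k$.*
3. *We have $S_vh=\langle h,M\omega_v\rangle\beta_v+E_vh$, where $\|E_v\|\le2B^5\varrho^{k-1}P(v)$.*

*Proof.* Since $\int\omega_v\,dp=P(v)$, Assumption 1 gives $B^{-1}P(v)\le M\omega_v\le BP(v)$, and (2) yields the bounds for $P(wv)$. In particular, $P(wa)\ge B^{-2}P(w)$ for every letter $a$, and hence $P(v)\ge B^{-2k}$. Also $\alpha_{wa}=g_aM^*\alpha_w\le B^2P(w)\le B^4P(wa)$. The bounds by $B^k$ follow from $g_a\le B$.

Put $h_i=M\omega_{a_{i+1}\dots a_k}$ and $K_i\phi=M(g_{a_i}h_i\phi)/h_{i-1}$. Each $K_i$ is a Markov operator whose kernel dominates $B^{-2}$ times the probability density proportional to $g_{a_i}h_i$. Hence $K_i$ contracts the oscillation of a function by the factor $\varrho$. Moreover,
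$$
S_v^*\phi=h_0\,K_1\cdots K_k\phi .
$$
Therefore $\langle\beta_{wv},\phi\rangle=\langle\alpha_w,S_v^*\phi\rangle/\langle\alpha_w,S_v^*\mathbf 1\rangle$ is an average of the function $K_1\cdots K_k\phi$ for every $w$, including the empty word. This proves the second claim.

Finally, $E_v^*\phi=h_0\,(K_1\cdots K_k\phi-\langle\beta_v,\phi\rangle)$. Here $h_0\le BP(v)$, and $|K_k\phi|\le B^4\|\phi\|$ because $h_{k-1}\ge B^{-2}$. This gives the third claim. ∎

From now on $r$ denotes the least positive integer with $2B^6\varrho^{r-1}\le1/2$. It depends only on $B$.

**Lemma 3.** *Let $k\le n/2$, and let $\zeta_i=\zeta\big((X_t,Y_t)_{t=i+1}^{i+k}\big)$ for a fixed function $\zeta$. Then the average of $\zeta_0,\dots,\zeta_{n-k}$ has variance at most $ck\,\mathbb E\zeta_0^2/n$.*

*Proof.* Each covariance at a lag $j<k$ is at most $\mathbb E\zeta_0^2$. At a lag $j\ge k$ the covariance equals $\langle\phi,M^{j-k+1}\psi\rangle$, where $\phi$ and $\psi$ are centered conditional expectations of $\zeta_0$, so that $\|\phi\|^2,\|\psi\|^2\le\mathbb E\zeta_0^2$. Since $m-B^{-1}$ is $1-B^{-1}$ times a doubly stochastic density, the norm of $M$ on centered functions is at most $1-B^{-1}$. It remains to sum over the lags. ∎

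## 3. Regularized Christoffel functions and regularization scheme

### 3.1 Regularized Christoffel functions

For a finite set $V$ of words and $\lambda>0$, let
$$
T_V=\sum_{v\in V}\alpha_v\otimes\alpha_v,\qquad C_\lambda(h;V)=\langle h,(\lambda I+T_V)^{-1}h\rangle .
$$
This is the reciprocal of the regularized Christoffel function of Pauwels et al. (2018). Its supremum serves as the capacity measure in the pointwise analysis of Radon–Nikodym differentiation by Nguyen et al. (2023), where it is controlled by an assumed source condition. We use it for the same purpose, but here the bound will be derived from Assumption 1.

We need the ridge regression identity
$$
\lambda C_\lambda(h;V)=\min_{z\in\mathbb R^V}\Big\{\Big\|h-\sum_{v\in V}z(v)\alpha_v\Big\|^2+\lambda\|z\|^2\Big\}, \tag{3}
$$
where $\|z\|$ is the Euclidean norm. The residual of the minimizer is $\lambda(\lambda I+T_V)^{-1}h$.

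A *subword* of $u$ is a word obtained by deleting some letters of $u$, in arbitrary positions. Let $V(u,k)$ be the set of distinct subwords of $u$ of length at most $k$, including the empty word.

**Proposition 4** (Capacity bound). *For every word $u$, every integer $L\ge1$ and every $\lambda\ge L^{-L}$,*
$$
C_\lambda\big(\beta_u;V(u,rL)\big)\le c^L .
$$

*Proof.* By monotonicity we may take $\lambda=L^{-L}$. Let $u_t$ be the prefix of $u$ of length $t$. For $j\ge0$ put
$$
R_{j,t}=\big(I+L^jT_{V(u_t,rj)}\big)^{-1},\qquad |h|_{j,t}=\langle h,R_{j,t}h\rangle^{1/2},\qquad e_{j,t}=|\beta_{u_t}|_{j,t}.
$$
The operators $R_{j,t}$ lie between $0$ and $I$, and they decrease in both $j$ and $t$. By (3),
$$
\Big|\sum_{v\in V(u_t,rj)}z(v)\alpha_v\Big|_{j,t}\le L^{-j/2}\|z\|. \tag{4}
$$
We have to show that $e_{L,|u|}\le c^LL^{-L/2}$. Define
$$
D_{j,t}=R_{j,t}-R_{j+1,t}\ge0,\qquad b_{j,t}=\|M^*D_{j,t}^{1/2}\|_{HS}.
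$$

First we derive a recursion. Let $t\ge r$ and write $u_t=u_{t-r}v$ with $|v|=r$. Put $h=\beta_{u_{t-r}}$. By Lemma 2,
$$
\beta_{u_t}=\kappa S_vh,\qquad \kappa=\frac{P(u_{t-r})}{P(u_t)}\le\frac B{P(v)}\le c .
$$
We split
$$
h=(I-R_{j,t-r})h+D_{j,t-r}h+R_{j+1,t-r}h
$$
and estimate the images of the three terms under $S_v$.

By (3), the first term equals $\sum z(v')\alpha_{v'}$, where $v'$ runs over $V(u_{t-r},rj)$ and $\|z\|\le L^{j/2}e_{j,t-r}$. We have $S_v\alpha_{v'}=\alpha_{v'v}$, and the words $v'v$ are distinct elements of $V(u_t,r(j+1))$. Hence (4) gives
$$
|S_v(I-R_{j,t-r})h|_{j+1,t}\le L^{-1/2}e_{j,t-r}.
$$
For the second term, the rightmost factor of $S_v$ is $M^*$, and $D_{j,t-r}\le R_{j,t-r}$. Thus
$$
\|S_vD_{j,t-r}h\|\le B^r\,\|M^*D_{j,t-r}^{1/2}\|\,\|D_{j,t-r}^{1/2}h\|\le B^r\,b_{j,t-r}\,e_{j,t-r}.
$$
The third term $h'=R_{j+1,t-r}h$ satisfies $\|h'\|\le e_{j+1,t-r}\le e_{j,t-r}$. We apply the third claim of Lemma 2 to it. Since $v\in V(u_t,r(j+1))$, it follows from (4) that
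$$
|\langle h',M\omega_v\rangle\beta_v|_{j+1,t}\le B\|h'\|\,|\alpha_v|_{j+1,t}\le BL^{-1/2}e_{j,t-r}.
$$
By the choice of $r$, we also have $\kappa\|E_vh'\|\le\frac12e_{j+1,t-r}$.

Adding these bounds and using $x+y/2\le\max\{2x,y\}$, we obtain
$$
e_{j+1,t}\le\max\big\{c\,(L^{-1/2}+b_{j,t-r})\,e_{j,t-r},\ \ e_{j+1,t-r}\big\}. \tag{5}
$$

Now we start at the pair $(L,|u|)$ and apply (5) repeatedly, each time moving to the pair that attains the maximum. We stop when the first index is $0$ or the second is less than $r$. Let $(i,t)$ be the final pair. If $i=0$, then $e_{i,t}\le B^4$. Otherwise $u_t\in V(u_t,ri)$, and (4) gives $e_{i,t}\le B^{2r}L^{-i/2}$. In both cases $e_{i,t}\le cL^{-i/2}$.

The first alternative in (5) has been used once for each $j=i,\dots,L-1$, with factors $c(L^{-1/2}+b_{j,t_j})$ and with $t_i<\dots<t_{L-1}$. Since $R_{j+1,t_{j+1}}\le R_{j+1,t_j}$, telescoping gives $\sum_jD_{j,t_j}\le I$. By (1),
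$$
\sum_jb_{j,t_j}^2=\operatorname{tr}\Big(M^*\sum_jD_{j,t_j}\,M\Big)\le B,
$$
so that $\sum_jb_{j,t_j}\le\sqrt{LB}$. Consequently,
$$
e_{L,|u|}\le c^LL^{-L/2}\prod_j\big(1+\sqrt L\,b_{j,t_j}\big)\le c^LL^{-L/2}\exp(L\sqrt B).
$$
This proves the claim. ∎

A function of a Markov chain with $k$ states is determined by its word probabilities up to length about $2k$ (Gilbert, 1959). Proposition 4 will provide a stable substitute for this fact when the state space is infinite. The summation of the numbers $b_{j,t_j}^2$ is akin to the argument for the superlinear convergence of Krylov methods with Hilbert–Schmidt operators (Winther, 1980; Moret, 1997). The differences are that our operator changes from step to step, and that the size of the coefficients has to be controlled.

### 3.2 Regularization scheme

Fix $L\ge1$, $\ell=rL$ and $\lambda\in[L^{-L},1]$. Let $u=a_1\dots a_\Lambda$ be a word with $\Lambda\le\ell^2$, and let $N$ be the cardinality of $V(u,2\ell+1)$. Suppose that we are given numbers $\widehat P(v)$ with
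$$
|\widehat P(v)-P(v)|\le\eta\qquad\text{for all }v\in V(u,2\ell+1).
$$
We replace $\widehat P(v)$ by $\max\{\widehat P(v),B^{-2|v|}\}$, which by Lemma 2 does not increase the error.

Put $V_t=V(a_1\dots a_t,\ell)$ and $W_t=V(a_{t+1}\dots a_\Lambda,\ell)$. Cut $a_1\dots a_t$ into $\lceil t/\ell\rceil$ consecutive pieces of length at most $\ell$, and let $q_t$ be the product of the values of $\widehat P$ on these pieces. The numbers $q_t$ serve only as rough scales.

We look for vectors $z_t\in\mathbb R^{V_t}$ such that $\sum_vz_t(v)\alpha_v$ represents $\alpha_{a_1\dots a_t}$. Let $z_0(\emptyset)=1$, and define the discrepancies
$$
\widehat\rho_t(w)=\sum_{v\in V_t}z_t(v)\widehat P(vw)-\sum_{v\in V_{t-1}}z_{t-1}(v)\widehat P(va_tw),\qquad w\in W_t .
$$
All words in this formula belong to $V(u,2\ell+1)$. We take for $z_1,\dots,z_\Lambda$ the minimizer of the Tikhonov functional
$$
\sum_{t=1}^\Lambda q_t^{-2}\big(\|\widehat\rho_t\|^2+\lambda\|z_t\|^2\big), \tag{6}
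$$
and set
$$
P^\lambda(u)=\sum_{v\in V_\Lambda}z_\Lambda(v)\widehat P(v).
$$
The data in (6) are the Hankel blocks used in spectral learning. We fit all time steps at once, as in weak-constraint variational assimilation (Sasaki, 1970), so that no estimated operator is ever iterated.

## 4. Error estimates for long words

In this section and the next, $A\lesssim A'$ means that $A\le c^LN^cA'$. Note that $\Lambda\lesssim1$ and $B^\ell\lesssim1$.

**Proposition 5** (Extrapolation error bound). *If $\eta\le B^{-2\ell}/2$, then*
$$
\Big|\frac{P^\lambda(u)}{P(u)}-1\Big|\lesssim\sqrt\lambda+\frac{\eta^2}{\sqrt\lambda}.
$$

*Proof.* Put $\theta=1+\eta/\sqrt\lambda$, $P_t=P(a_1\dots a_t)$ and $P_t'=P(a_{t+1}\dots a_\Lambda)$. By Lemma 2,
$$
P_{t-1}\le B^2P_t,\qquad P_tP_t'\le BP(u).
$$
On words of length at most $\ell$ the ratio $\widehat P/P$ lies in $[1/2,2]$. As $q_t$ has at most $\ell$ factors, Lemma 2 also gives $(2B)^{-\ell}\le q_t/P_t\le(2B)^\ell$.

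For arbitrary vectors $z_t$ define
$$
x_t=\sum_{v\in V_t}z_t(v)\alpha_v,\qquad d_t=x_t-G_{a_t}M^*x_{t-1},\qquad \rho_t(w)=\langle d_t,M\omega_w\rangle\quad(w\in W_t).
$$
By (2), $\rho_t$ is obtained from $\widehat\rho_t$ on replacing $\widehat P$ by $P$. Hence
$$
\|\rho_t-\widehat\rho_t\|\le N\eta\,(\|z_t\|+\|z_{t-1}\|). \tag{7}
$$
The bounds $\alpha_v,\omega_w\le B^\ell$ give
$$
\|\rho_t\|\lesssim\|d_t\|\lesssim\|z_t\|+\|z_{t-1}\|. \tag{8}
$$

We first bound the minimum of (6). By Proposition 4 and (3), there are vectors $z_t$ with
$$
\|z_t\|\lesssim P_t,\qquad \|x_t-\alpha_{a_1\dots a_t}\|\lesssim P_t\sqrt\lambda .
$$
Since $\alpha_{a_1\dots a_t}=G_{a_t}M^*\alpha_{a_1\dots a_{t-1}}$, these vectors satisfy $\|d_t\|\lesssim P_t\sqrt\lambda$. By (7) and (8), they also satisfy $\|\widehat\rho_t\|\lesssim P_t\sqrt\lambda\,\theta$. The minimum of (6) is therefore $\lesssim\lambda\theta^2$.

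From now on $z_t$ denotes the minimizer. Then $\|z_t\|\lesssim P_t\theta$ and $\|\widehat\rho_t\|\lesssim P_t\sqrt\lambda\,\theta$. Using (7) and (8) once more, we get
$$
\|d_t\|\lesssim P_t\theta,\qquad \|\rho_t\|\lesssim P_t\sqrt\lambda\,\theta^2. \tag{9}
$$

Thus $d_t$ need not be small, but it is nearly orthogonal to the functions $M\omega_w$ with $w\in W_t$. To use this, put $h_t=M\omega_{a_{t+1}\dots a_\Lambda}$. Then $h_{t-1}=MG_{a_t}h_t$, $h_\Lambda=\mathbf 1$ and $\langle x_0,h_0\rangle=P(u)$. It follows that
$$
\langle x_\Lambda,\mathbf 1\rangle-P(u)=\sum_{t=1}^\Lambda\langle d_t,h_t\rangle. \tag{10}
$$
Proposition 4, applied to the time-reversed chain and to the word $a_\Lambda\dots a_{t+1}$, provides a representation
$$
\omega_{a_{t+1}\dots a_\Lambda}=P_t'\Big(\sum_{w\in W_t}z_t'(w)\,\omega_w+e_t'\Big),\qquad \|z_t'\|\lesssim1,\quad\|e_t'\|\lesssim\sqrt\lambda .
$$
Together with (9) this gives
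$$
|\langle d_t,h_t\rangle|\le P_t'\big(\|z_t'\|\,\|\rho_t\|+\|d_t\|\,\|e_t'\|\big)\lesssim P(u)\sqrt\lambda\,\theta^2 .
$$
Finally,
$$
|P^\lambda(u)-\langle x_\Lambda,\mathbf 1\rangle|\le\sqrt N\,\eta\,\|z_\Lambda\|\lesssim P(u)\sqrt\lambda\,\theta^2 .
$$
The claim follows from (10) and $\theta^2\le2+2\eta^2/\lambda$. ∎

## 5. Error bounds for filtering and prediction

Let $L$ be the least integer with $L^L\ge n$, so that $L=(1+o(1))\log n/\log\log n$. Put $\ell=rL$ and $\Lambda_0=\lceil B^2\log n\rceil$. We assume that $n$ is so large that $2\ell\le\Lambda_0<\ell^2$ and $2\ell+1\le n/2$.

For a test sequence $u$, let $\bar u$ consist of its last $\min\{|u|,\Lambda_0\}$ letters. Our estimators are
$$
\widehat F(u)=\frac{2P^\lambda(\bar u^*)}{P^\lambda(\bar u)}-1,\qquad \widehat\Pi(y|u)=\frac{P^\lambda(\bar uy)}{P^\lambda(\bar u)},
$$
truncated to $[0,1]$ and $[0,B]$ respectively. They are set to zero if the denominator vanishes. We write
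$$
\operatorname{err}(u,y)=|\widehat F(u)-F(u)|+|\widehat\Pi(y|u)-\Pi(y|u)| .
$$

**Proposition 6.** *Let $\lambda\in[1/n,1]$. Let $N$ be the cardinality of $V(\bar uy,2\ell+1)\cup V(\bar u^*,2\ell+1)$, and let $\eta$ be the largest error of $\widehat P$ on this set. Then*
$$
\operatorname{err}(u,y)\lesssim\sqrt\lambda+\eta^2/\sqrt\lambda .
$$

*Proof.* By the second claim of Lemma 2, replacing $u$ by $\bar u$ changes $F$ and $\Pi$ by at most $B\varrho^{\Lambda_0}\le B/n$.

Suppose that $\eta\le B^{-2\ell}/2$ and that the bound $\delta$ given by Proposition 5 is at most $1/2$. Then both ratios have relative error at most $4\delta$, and the claim follows. In the remaining case we have $1\lesssim\sqrt\lambda+\eta^2/\sqrt\lambda$, because this sum is at least $2\eta$. The claim then follows from $\operatorname{err}(u,y)\le1+B$. ∎

For discrete observations, let $\widehat P(v)$ be the frequency of $v$ as a block of consecutive observations in the training sample. If the last letter of $v$ is starred, an occurrence that ends at time $t$ is counted with the weight $(1+f(X_t))/2$.

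**Theorem 7.** *Let the observations be discrete, let Assumption 1 hold, and let $\lambda=1/n$. Then*
$$
\mathbb E\sup_{u,y}\operatorname{err}(u,y)\le n^{-1/2}\exp\Big(\frac{c\log n}{\log\log n}\Big),
$$
*where the supremum is over all admissible $y$ and all sequences $u$ of admissible observations, of any length. Training takes $n^{1+o(1)}$ arithmetic operations, and each evaluation takes $n^{o(1)}$.*

*Proof.* There are at most $B/2$ admissible observations. Hence at most $c^L$ words can occur in Proposition 6, for all $u$ and $y$ together. Each $\widehat P(v)$ is unbiased before truncation. By Lemma 3, the largest error $\eta$ over all these words satisfies $\mathbb E\eta^2\le c^L/n$. Proposition 6 now gives the bound $c^Ln^{-1/2}$.

Training consists in counting the blocks of length at most $2\ell+1$. An evaluation solves three least squares problems (6), each of size at most $c^L$. ∎

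**Remark 8.** Under Assumption 1, a window estimator of length $k$ has bias at most $\varrho^k$ and stochastic error at most $B^{O(k)}n^{-1/2}$. Balancing these bounds gives $n^{-\gamma}$ with $\gamma$ of order $1/(B^2\log B)$. Theorem 7 replaces this exponent by $1/2$ for every $B$.

For $k$ states and a fixed alphabet, Han et al. (2024) obtain the Kullback–Leibler risk $O(k^2n^{-1}\log(n/k^2))$ in time $n^{O(k^2)}$. Their result needs no mixing, but it gives no information once $k^2$ exceeds $n$. Theorem 7 does not depend on the number of states. Since its supremum is inside the expectation, it also covers their setting, in which the test sequence is the training path itself, provided that all symbols are admissible.

We now turn to observations in $\mathbb R^d$. Assume that every $g(\cdot\,|x)$ belongs to the Hölder ball with exponent $\sigma>0$ and radius $B$. No regularity in $x$ is required. Let $K$ be a bounded, compactly supported kernel with integral one and with vanishing moments of orders $1,\dots,\lfloor\sigma\rfloor$. Put
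$$
K_j(y)=2^{jd}K(2^jy),\qquad\Delta_0=K_0,\qquad\Delta_j=K_j-K_{j-1}\quad(j\ge1).
$$
For $v=y_1\dots y_k$ and $\mathbf j\in\mathbb N_0^k$, let
$$
\zeta_{\mathbf j}=\prod_{i=1}^k\Delta_{j_i}(y_i-Y_i),
$$
multiplied by $(1+f(X_k))/2$ if the last letter is starred. We use the sparse grid construction of Smolyak (1963). Namely, $\widehat P(v)$ is the sum of the time averages of $\zeta_{\mathbf j}$ over all $\mathbf j$ with
$$
|\mathbf j|=j_1+\dots+j_k\le J,\qquad J=\Big\lfloor\frac{\log_2n}{2\sigma+d}\Big\rfloor .
$$

**Theorem 9.** *Under Assumption 1 and the above Hölder condition, with $\lambda=n^{-2\sigma/(2\sigma+d)}$ and for all sufficiently large $n$,*
$$
\sup_{u,y}\mathbb E\operatorname{err}(u,y)\le n^{-\sigma/(2\sigma+d)}\exp\Big(\frac{c\,\log n\,\log\log\log n}{\log\log n}\Big).
$$
*The supremum is over the same $u,y$ as in Theorem 7, and $c$ now also depends on $\sigma$, $d$ and $K$.*

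*Proof.* Uniformly in $x$ and $y$, Taylor's formula and the bound $g\le B$ give
$$
\big|\mathbb E[\Delta_j(y-Y_t)\mid X_t=x]\big|\le c2^{-j\sigma},\qquad \mathbb E[\Delta_j(y-Y_t)^2\mid X_t=x]\le c2^{jd}.
$$
The first of these conditional expectations sums over $j$ to $g(y|x)$. By conditional independence,
$$
\sum_{\mathbf j}\mathbb E\zeta_{\mathbf j}=P(v),\qquad|\mathbb E\zeta_{\mathbf j}|\le c^k2^{-\sigma|\mathbf j|},\qquad\mathbb E\zeta_{\mathbf j}^2\le c^k2^{d|\mathbf j|}.
$$
For $0<\tau\le\min\{\sigma,1\}$ we have $\sum_{\mathbf j}2^{-\tau|\mathbf j|}\le(c/\tau)^k$. Therefore Lemma 3 yields
$$
\big(\mathbb E|\widehat P(v)-P(v)|^2\big)^{1/2}\le c^k\Big(\sum_{|\mathbf j|>J}2^{-\sigma|\mathbf j|}+n^{-1/2}\sum_{|\mathbf j|\le J}2^{d|\mathbf j|/2}\Big)\le(c/\tau)^k\,2^{\tau J}\sqrt\lambda .
$$
We choose $\tau=1/\log\log n$. Since $k\le2\ell+1$, the factor in front of $\sqrt\lambda$ is at most $\exp(cL\log\log\log n)$. A bound of the same form holds for $N$, because
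$$
N\le2\sum_{k\le2\ell+1}\binom{\Lambda_0+1}{k}\le2\Big(\frac{e(\Lambda_0+1)}{2\ell+1}\Big)^{2\ell+1}
$$
and $\Lambda_0/\ell\le c\log\log n$. Hence $\mathbb E\eta^2\le\lambda\exp(cL\log\log\log n)$, and Proposition 6 completes the proof. ∎

**Remark 10.** For $B$ large enough, the exponent in Theorem 9 is optimal. Indeed, the class contains models with independent states. For them, $\Pi$ is the value of a Hölder density at a point, and $F$ is the value of a regression function. In both problems the minimax rate is $n^{-\sigma/(2\sigma+d)}$ (see, e.g., Tsybakov, 2009).

For comparison, Xu et al. (2022) bound the error of a single kernel Bayes update, in a Hilbert–Schmidt norm and under source conditions, by a quantity of order $n^{-1/18}$ at best. Theorem 9 covers any number of updates and involves neither a dimension nor a smoothness of the state space.

## 6. Lower bound

It remains to show that the factor in Theorem 7 is not an artifact of the proof.

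**Theorem 11.** *There is an absolute constant $c_0>0$ with the following property. For all sufficiently large $n$ there is a sequence $u$ over $\{-1,1\}$ such that, for every estimator $\widetilde F$,*
$$
\sup\,\mathbb E|\widetilde F(u)-F(u)|\ge n^{-1/2}\exp\Big(\frac{c_0\log n}{\log\log n}\Big).
$$
*The supremum is over the models that satisfy Assumption 1 with $B=4$ and in which both symbols are admissible. The same statement holds for the estimation of $\Pi(1|u)$.*

*Proof.* In this proof we put
$$
L=\Big\lfloor\frac{\log n}{3\log\log n}\Big\rfloor,\qquad a=\frac{2^{L/2}}{4\sqrt n},\qquad\epsilon=a^{1/(L+1)}.
$$
For large $n$ we have $(2L+2)^{L+1}\le n^{1/3}\log n\le1/a$. Hence $\epsilon\le1/(2L+2)$, and in particular $aL\le1/4$.

The states are $x=(y,s,\xi_1,\dots,\xi_L)\in\{-1,1\}^{L+2}$, and $p$ is uniform. The observation is the coordinate $y$, and $f(x)=(1+s)/2$. Let $\chi(x)=s$ in the filtering problem and $\chi(x)=y$ in the prediction problem. In the first model $m\equiv1$. In the second,
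$$
m(x,x')=1+\epsilon\Big(y\,\xi_1'+\mathbf 1_{\{y=1\}}\sum_{j=1}^{L-1}\xi_j\xi_{j+1}'+\mathbf 1_{\{y=1\}}\,\xi_L\,\chi(x')\Big).
$$
This density takes values in $[1/2,3/2]$, and its integral in either variable is one. So both models belong to the class.

Let $D_t$ be the density of the first $t$ pairs $(y_i,s_i)$ in the second model with respect to the first. It is the average of $\prod_{i=2}^tm(x_{i-1},x_i)$ over all the variables $\xi$. We expand this product. The variable $\xi_j$ at time $i$ can occur only in the two transitions adjacent to time $i$, and a term survives the averaging only if it occurs in both or in neither. The surviving terms are therefore products of complete chains
$$
y\to\xi_1\to\dots\to\xi_L\to\chi,
$$
which occupy disjoint sets of $L+1$ consecutive transitions. We distinguish whether or not a chain ends at time $t$. This gives $D_t=1$ for $t\le L+1$ and, for $t\ge L+2$,
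$$
D_t=D_{t-1}+a\,\gamma_t\chi_tD_{t-L-1},\qquad\gamma_t=y_{t-L-1}\mathbf 1_{\{y_{t-L}=\dots=y_{t-1}=1\}}, \tag{11}
$$
where $\chi_t=\chi(x_t)$.

Put $\delta_t=D_t/D_{t-1}-1$. Since $(1-2a)^{-L}\le2$, induction in (11) shows that $|\delta_t|\le2a|\gamma_t|$. In the first model $\mathbb E\delta_t=0$ and $\mathbb E\gamma_t^2=2^{-L}$. Using $-\log(1+\delta)\le-\delta+\delta^2$ for $|\delta|\le1/2$, we bound the Kullback–Leibler divergence between the laws of the two training samples by
$$
-\mathbb E\log D_n\le\sum_{t\le n}\mathbb E\delta_t^2\le4a^2n2^{-L}=1/4 .
$$
By Pinsker's inequality, their total variation distance is at most $8^{-1/2}$.

Let $u$ consist of $L+2$ ones in the filtering problem and of $L+1$ ones in the prediction problem. By (11) with $t=L+2$, the quantity to be estimated equals $1/2$ in the first model and $(1+a)/2$ in the second. Le Cam's two-point inequality shows that the risk in one of the models is at least
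$$
\frac a4\big(1-8^{-1/2}\big)\ge\frac{2^{L/2}}{32\sqrt n}.
$$
This proves the theorem. ∎

**Remark 12.** The lower bound persists if the learner sees the hidden states of the training trajectory. To see this, append to each state an independent uniform tag from $\{1,\dots,n^3\}$, and encode the pair formed by $\xi$ and the tag through a uniformly random bijection unknown to the learner. With probability at least $1-1/n$ all tags are distinct. The codes then form a uniform sequence of distinct symbols, independent of $(y_t,s_t)_{t\le n}$. So the total variation distance grows by at most $1/n$, while $F$ and $\Pi$ do not change.

Theorems 7 and 11 determine the minimax error up to the constant in front of $\log n/\log\log n$. We have not identified this constant, and our upper bound for it grows with $B$, so the result is asymptotic in nature. We also leave open whether the $n^{o(1)}$ factor in Theorem 9 can be reduced.
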